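# Rank resilience of random sign matrices with logarithmically many extra columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a random $n\times m$ sign matrix, and let $\operatorname{Res}(M)$ be the least number of sign flips that make its rank less than $n$. Ferber, Luh and McKinley proved that typically $\operatorname{Res}(M)\ge(1-\varepsilon)m/2$ when $m\ge n+n^{1-\varepsilon/6}$. We show that $\operatorname{Res}(M)=(1/2-o(1))m$ as soon as $m\ge n+\frac12\log_2 n$, and we determine $\operatorname{Res}(M)$ exactly when $m\ge n+Cn/\log n$. For square matrices we double the known lower bound. The last argument also shows that a random $n\times n$ sign matrix is singular with probability $2n(n-1)2^{-n}+(3/8+o(1))^n$.

## 1. Introduction

Throughout, $M$ is uniform in $\{\pm1\}^{n\times m}$ and $m=n+k$ with $k\ge0$. Let $d(M)$ be the least number of flips that make two rows equal or opposite. Then
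$$\operatorname{Res}(M)\le d(M)\le m/2 .$$
Vu [12] conjectured that $\operatorname{Res}(M)=(1/2+o(1))n$ asymptotically almost surely (a.a.s.) when $m=n$.

### Previous results

* Ferber, Luh and McKinley [4] proved that, for fixed $\varepsilon>0$ and $k\ge n^{1-\varepsilon/6}$, a.a.s. $\operatorname{Res}(M)\ge(1-\varepsilon)m/2$. We know of no later improvement; see [1] for a more recent account.
* For $m=n$, Tikhomirov [11] proved that $M$ is singular with probability $(1/2+o(1))^n$. A union bound over the flips gives $\operatorname{Res}(M)\ge(1-o(1))n/\log_2n$ a.a.s. Two given rows coincide with probability $2^{-n}$, so this union bound cannot give a better constant.
* Hu, Song and Wu [6] recently sharpened the singularity probability to $2n(n-1)2^{-n}+O_\varepsilon(n^{1+\varepsilon}2^{-n})$.

### New results

**Theorem 1.** There are absolute constants $C,c>0$ such that, for large $n$ and all $k\ge\frac12\log_2n$, with probability at least $1-e^{-cn}$,
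$$\operatorname{Res}(M)\ \ge\ \min\Big\{d(M),\ \frac m2+\frac k6-\frac{Cn}{\log n}\Big\}.$$
In particular, a.a.s.:

1. if $k\ge\frac12\log_2n$, then $\operatorname{Res}(M)=\big(\frac12-O(1/\log n)\big)m$;
2. if $k\ge 6Cn/\log n$, then $\operatorname{Res}(M)=d(M)=\frac m2-(1+o(1))\sqrt{m\log n}$.

**Theorem 2.** Fix $\varepsilon\in(0,1)$. Uniformly for $0\le k\le\frac12\log_2n$, a.a.s.
$$\operatorname{Res}(M)\ge(1-\varepsilon)\frac{(k+2)\,n}{\log_2n}.$$
In particular, $\operatorname{Res}(M)\ge(2-o(1))n/\log_2n$ a.a.s. for square matrices.

**Theorem 3.** For $m=n$,
$$\Pr(M\text{ is singular})=2n(n-1)2^{-n}+(3/8+o(1))^n .$$

Theorem 3 confirms the exponential rate of the second term in the expansion conjectured in [2]. We do not prove Vu's conjecture: for $m=n$ a gap of order $\log n$ remains.

### Methods and credit

Counting concentrated vectors over a finite ring follows [3, 4]. Assigning each vector a threshold scale, and counting by making its coefficients random, are ideas of Tikhomirov [11]. High moments over the coefficients also appear in [6]. We take the threshold along powers of $3$. This avoids rounding and gives the saving $C^nn^{-n/2}$ at all scales up to $2^{n-o(n)}$.

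For square matrices the main new observation is arithmetic. Of the left and right integer kernel vectors, the one with smaller entries is determined, up to $e^{o(n)}$ choices, by only $n-2$ rows or columns. This requires a bound on common divisors. To prove that bound we adapt Halász's sumset argument [5] and the lazy-vector comparison of Kahn, Komlós and Szemerédi [7]. As in Nguyen and Wood [8], we control very large primes by noting that they divide a determinant.

Apart from standard probability estimates, the only result used without proof is Kneser's theorem, stated in Section 2.

## 2. Notation and elementary facts

Logarithms are natural unless marked, and $n$ is large. Put $e(y)=e^{2\pi iy}$ and $\mathbb T=\mathbb R/\mathbb Z$. Write $\|y\|$ for the distance from $y$ to $\mathbb Z$. For $v\in\mathbb T^I$ put $\|v\|^2=\sum_i\|v_i\|^2$. The Euclidean norm of a real vector is $|v|$.

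Let $X$ be a uniform sign vector. For a vector $a$ over an abelian group, put $\rho(a)=\Pr(a\cdot X=0)$. An integer vector is *primitive* if its coordinates have gcd $1$. A vector over $\mathbb Z/q$ is *primitive* if it is nonzero modulo every prime dividing $q$.

Fix $\delta\in(0,10^{-3}]$. A vector in $\mathbb Z^n$ or $(\mathbb Z/3^j)^n$ is *spread* if more than $\delta n$ of its coordinates are not divisible by $3$. Set
$$w=\lceil\log^2n\rceil,\qquad h=\lfloor n/w\rfloor,\qquad \rho_*=9\cdot2^{4h-n}=2^{-n+o(n)} .$$
An integer vector $a$ is *diffuse* if $\rho(a)<\rho_*$.

**(F1)** For real $y$, $|\cos2\pi y|\le e^{-4\|2y\|^2}$ and $1-\cos2\pi y\le20\|y\|^2$.

**(F2)** (Odlyzko [9].) In a $j$-dimensional subspace of $\mathbb F_p^\ell$, some $j$ coordinates determine the others. So for odd $p$ the subspace contains at most $2^j$ sign vectors.

**(F3)** If three coordinates of $a$ satisfy $4a_1\ne0$, $2a_2\ne0$ and $2a_3\ne0$, then $\rho(a)\le3/8$.

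Indeed, a level set of $a_1x_1+a_2x_2+a_3x_3$ on $\{\pm1\}^3$ contains no two adjacent vertices. If it had four elements, it would be a parity class. Then $2(a_i+a_j)=0$ for all three pairs, which gives $4a_1=0$.

**(F4)** (Kneser; iterate [10, Theorem 5.5].) Let $T$ be a nonempty subset of a finite abelian group. If the $\ell$-fold sumset $\ell T$ has trivial stabilizer, then $|\ell T|\ge\ell(|T|-1)+1$.

## 3. Counting concentrated vectors modulo powers of 3

Call $P$ *admissible* if it is a power of $3$ with $3\le P\le2^{n-4h}$. In this section $G=\mathbb Z/P$.

**Proposition 4.** There is $C_1=C_1(\delta)$ such that, for every admissible $P$, at most $(C_1P/\sqrt n)^n$ spread vectors $a\in G^n$ satisfy $\rho(a)\ge3/P$.

We start with a moment bound.

**Lemma 5.** Let $a$ be uniform in $G^\ell$ and let $S\subseteq G$. Let $t$ be a positive integer, and suppose $u2^\ell\ge2^t$. Then
$$\Pr_a\big(\Pr_X(a\cdot X\in S)\ge u\big)\le\Big(\frac{2|S|}{uP}\Big)^t .$$

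*Proof.* Let $N$ count the tuples of sign vectors $(x_1,\dots,x_t)$ that are linearly independent modulo $3$ and have $a\cdot x_j\in S$ for all $j$. For an independent tuple, $(a\cdot x_j)_j$ is uniform in $G^t$. Hence $\mathbb EN\le(2^\ell|S|/P)^t$. On the event in question, choosing the $x_j$ one at a time and using (F2) gives $N\ge(u2^\ell/2)^t$. Apply Markov's inequality. ∎

*Proof of Proposition 4.* Let $a$ be uniform in $G^n$. Partition $[n]$ into $w$ blocks of size $h$ or $h+1$. Let $J$ be one block and $J'=[n]\setminus J$. Put $t=\lfloor h/2\rfloor$ and $\tau=\exp(\log^4n)$. For $I\subseteq[n]$ and $y,\xi\in G$ define
$$f_I(y)=P\Pr_X(a_I\cdot X_I=y),\qquad \hat f_I(\xi)=\mathbb E_y f_I(y)e(-\xi y/P)=\prod_{i\in I}\cos(2\pi\xi a_i/P).$$
Each $f_I$ is even, nonnegative and has mean $1$.

**Step 1: a rough bound.** Let $I$ be $J'$, or $J'$ with one block removed. Then $|I|\ge n-3h$, so Lemma 5 applies with $S$ a singleton and $u=\tau/P$. Outside an event of probability at most $wP(2/\tau)^t\le n^{-n}$, all these sets $I$ satisfy
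$$\max f_I\le\tau,\qquad\text{and hence}\qquad\sum_\xi|\hat f_I(\xi)|^2=\mathbb Ef_I^2\le\tau. \tag{1}$$
Condition on a value of $a_{J'}$ for which (1) holds.

**Step 2: only large Fourier coefficients matter.** Let
$$\Omega=\{\xi:|\hat f_{J'}(\xi)|\ge\tau^{-2w}\},\qquad g(y)=\sum_{\xi\notin\Omega}\hat f_{J'}(\xi)e(\xi y/P).$$
If $\xi\notin\Omega$, some block $H\subseteq J'$ has $|\hat f_H(\xi)|\le\tau^{-2}$. By (1),
$$\mathbb E|g|^2\le\sum_H\tau^{-4}\sum_\xi|\hat f_{J'\setminus H}(\xi)|^2\le w\tau^{-3}.$$
So $S=\{y:|g(y)|>1/2\}$ has $|S|/P\le4w\tau^{-3}$.

Apply Lemma 5 to $a_J$ with $u=1/(2\tau)$. Outside an event of probability at most $(16w\tau^{-2})^t\le n^{-n}$, we have $\Pr_X(a_J\cdot X_J\in S)<1/(2\tau)$. In that case
$$P\rho(a)=\mathbb E_Xf_{J'}(a_J\cdot X_J)\le\sum_{\xi\in\Omega}|\hat f_{J'}(\xi)|+\frac12+\tau\cdot\frac1{2\tau}.$$

Suppose now that $\rho(a)\ge3/P$. Then the nonzero $\xi\in\Omega$ contribute at least $1$ to the last sum. Put $D(\xi)=\|\xi a_{J'}/P\|$ and $U=\lceil\log^3n\rceil$. By (F1), $|\hat f_{J'}(\xi)|\le e^{-4D(2\xi)^2}$, so $D(2\xi)\le U$ for $\xi\in\Omega$. Doubling is a bijection of $G$, so
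$$\sum_{\xi\ne0,\ D(\xi)\le U}e^{-4D(\xi)^2}\ge1.$$
It follows that for some integer $1\le s\le U$ there is a set $T$ of $s$ nonzero elements $\xi$ with $D(\xi)\le s$. Otherwise the sum would be at most $\sum_{s\ge2}(s-1)e^{-4(s-1)^2}<1$.

**Step 3: such a set $T$ is unlikely.** We drop the conditioning and bound the probability that $a$ is spread and such a $T$ exists.

Put $L=\lceil n^{1/3}\rceil$. Delete from $J'$ every $i$ with $\|\xi a_i/P\|>1/(2L)$ for some $\xi\in T$. At most $4L^2s^3\le h$ indices are deleted, so the remaining set $I$ has $|I|\ge n-3h$. For $\xi\in T\cup\{0\}$, let $v_\xi\in[-\frac1{2L},\frac1{2L}]^I$ represent $\xi a_I/P$. Then $|v_\xi|\le s$.

Call $\xi,\xi'$ *related* if $\alpha\xi+\alpha'\xi'=0$ for some integers $\alpha,\alpha'$, not both zero, with $|\alpha|,|\alpha'|<L$.

*Case A: $T$ contains an unrelated pair.* The Fejér kernel $F(y)=\sum_{|\alpha|<L}(1-|\alpha|/L)e(\alpha y)$ is nonnegative, and is at least $4L/\pi^2$ when $\|y\|\le1/(2L)$. For a fixed unrelated pair,
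$$\mathbb E\,F(\xi a_i/P)F(\xi'a_i/P)=1.$$
So $\|\xi a_i/P\|$ and $\|\xi'a_i/P\|$ are both at most $1/(2L)$ with probability at most $7/L^2$. Summing over $\xi,\xi',I$, Case A has probability at most
$$P^22^n(7/L^2)^{n-3h}\le n^{-3n/5}.$$

*Case B: all pairs in $T$ are related.* For a related pair, $\alpha v_\xi+\alpha'v_{\xi'}$ is an integer vector with entries in $(-1,1)$, so it is zero. Hence the $s+1$ vectors $v_\xi$, $\xi\in T\cup\{0\}$, lie on a segment of length $2s$. Two of them are within distance $2$. Subtracting their indices gives $\xi\ne0$ with
$$\|\xi a_I/P\|\le2. \tag{2}$$

Let $P'$ be the order of $\xi$. Since $a$ is spread, at least $\delta n/2$ coordinates of $a_I$ are units, and each of these has $\|\xi a_i/P\|\ge1/P'$. So (2) forces $P'\ge\sqrt{\delta n/8}$.

For a fixed $\xi$ of such an order, $\xi a_i/P$ is uniform on $\frac1{P'}\mathbb Z/\mathbb Z$. Therefore
$$\mathbb E\,e^{-n\|\xi a_i/P\|^2}\le\frac1{P'}+\sqrt{\frac\pi n}\le\frac{C_\delta}{\sqrt n}.$$
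By Markov's inequality and a sum over $\xi$ and $I$, Case B has probability at most $P2^ne^{4n}(C_\delta/\sqrt n)^{n-3h}$.

Since $P\le2^n$ and $n^h=e^{o(n)}$, the probabilities in Steps 1–3 sum to at most $(C_1/\sqrt n)^n$. ∎

Let $\mathcal B_P$ be the set of spread $a\in(\mathbb Z/P)^n$ with $3/P\le\rho(a)<9/P$. Thus
$$|\mathcal B_P|\le(C_1P/\sqrt n)^n. \tag{3}$$

**Lemma 6.** If $a\in\mathbb Z^n$ is spread and not diffuse, then $a\bmod P\in\mathcal B_P$ for some admissible $P$.

*Proof.* Put $t_j=3^j\rho(a\bmod3^j)$. Then $t_0=1$, $t_j\le3t_{j-1}$ and $t_j\ge3^j\rho_*$. The last inequality gives $t_j\ge3$ for the largest admissible $3^j$. Take the least $j$ with $t_j\ge3$. ∎

## 4. Proof of Theorem 1

In this section $\delta=10^{-3}$. Let $A=M^{\mathsf T}$, an $m\times n$ matrix. Flipping a fixed set of entries of $A$ gives another uniform sign matrix. For $0<r\le m$, the number $N(r)$ of sets of at most $r$ entries satisfies
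$$N(r)\le(emn/r)^r\le e^mn^r. \tag{4}$$
For a large absolute constant $C$, put
$$r_*=\frac m2+\frac k6-\frac{Cn}{\log n}=\frac n2+\frac{2k}3-\frac{Cn}{\log n}.$$

**Proposition 7.** For every $k\ge0$, the following holds with probability at least $1-e^{-n/60}$. Suppose that $A'$ is obtained from $A$ by fewer than $\min\{d(M),r_*\}$ flips, and that $A'a=0$ for a primitive $a\in\mathbb Z^n$. Then $m<1000n$ and $a$ is diffuse.

*Proof.* At most $(2e/\delta)^{\delta m}\le e^{m/100}$ vectors $v\in\mathbb F_3^n$ have support of size at most $\delta m$. If $v\ne0$ and its support does not have size $2$, then $\rho(v)\le3/8$: this is trivial for size $1$, and is (F3) otherwise. By Hoeffding's inequality, $Av$ then has at least $m/2$ zeros with probability at most $e^{-m/32}$. So, with probability at least $1-e^{-m/50}$, every such $Av$ has more than $m/2$ nonzero entries. If $v$ has support of size $2$, then $Av$ always has at least $d(M)$ nonzero entries.

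For $a$ as in the statement, $Aa$ has fewer than $d(M)\le m/2$ nonzero entries. On the event above, $a\bmod3$ therefore has support larger than $\delta m$. So $a$ is spread and $m<1000n$.

Now assume $m<1000n$. If $a$ is not diffuse, then $a\bmod P\in\mathcal B_P$ for one of the at most $n$ admissible $P$. By (3), $P\ge\sqrt n/C_1\ge9$.

*The case $P\le n^{2/3}$.* At least $n/2$ rows of $A$ are unchanged, and they annihilate $a\bmod P$. The probability that such $P$ and $a$ exist is at most
$$\sum_{P\le n^{2/3}}2^m(C_1P/\sqrt n)^n(9/P)^{n/2}\le e^{O(n)}n^{-n/6}.$$

*The case $P>n^{2/3}$.* Summing over the sets of flips, the probability is at most
$$N(r_*)\sum_{P>n^{2/3}}(C_1P/\sqrt n)^n(9/P)^m\le e^{O(n)}n^{r_*-n/2-2k/3}=e^{O(n)-Cn}.$$
The implied constant does not depend on $C$, so this is at most $e^{-n}$ for large $C$. ∎

*Proof of Theorem 1.* By Proposition 7 we may assume $m<1000n$. Fix a set of flips, producing $A'$. If $A'$ has rank less than $n$, some $n-1$ rows span its row space. Choose a primitive vector orthogonal to these rows, by a rule depending only on them. The other $k+1$ rows must annihilate it. Hence
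$$\Pr(\operatorname{rank}A'<n\text{ and all primitive vectors in }\ker A'\text{ are diffuse})\le(m\rho_*)^{k+1}. \tag{5}$$
We have $n^{2/3}m\rho_*\le2^{5h-n}$ and $k\ge\frac12\log_2n$. So, by (4),
$$N(r_*)(m\rho_*)^{k+1}\le e^{m-Cn}\,n^{n/2}\,2^{-(n-5h)k}\le e^{m-Cn}n^{5h/2}\le e^{-n}$$
for large $C$. Together with Proposition 7, this proves the main inequality.

Finally, $m-2d(M)$ is the largest absolute inner product of two distinct rows of $M$. These inner products are pairwise independent sums of $m$ random signs. For fixed $x>0$, each exceeds $x\sqrt{m\log n}$ in absolute value with probability $n^{-x^2/2+o(1)}$. The first and second moment methods give, a.a.s.,
$$d(M)=m/2-(1+o(1))\sqrt{m\log n}. \tag{6}$$
Statements 1 and 2 follow. ∎

## 5. Square matrices: a bound of $4^{-n+o(n)}$

Here $\delta\in(0,10^{-3}]$ is again arbitrary and fixed. Put $s_0=n/\log^2n$. Call a primitive vector in $(\mathbb Z/q)^n$ *sparse* if either

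* $q=3$ and its support has size at most $\delta n$; or
* $q$ is an odd prime or $q=8$, and its support has size at most $s_0$.

An $n\times n$ sign matrix $B$ is *clean* if neither $B$ nor $B^{\mathsf T}$ annihilates a sparse vector. Below, $B$ is a uniform $n\times n$ sign matrix, and $B_I$ is its submatrix with column set $I$. Our goal is the following.

**Proposition 8.** $\Pr(B\text{ is clean and singular})\le4^{-n+o(n)}$.

### 5.1 Sparse vectors

**Lemma 9.** Let $Z$ be a uniform $n'\times n$ sign matrix with $n/2\le n'\le n$. The probability that $Z$ annihilates a sparse vector but has no two equal or opposite columns is at most $(3/8)^{n'}(2e/\delta)^{\delta n}e^{o(n)}$.

*Proof.* Suppose no two columns are equal or opposite. Then every primitive kernel vector modulo an odd prime, or modulo $4$, has at least three nonzero coordinates. Indeed, suppose $a_1$ is a unit and $a_1x_1+a_2x_2=0$ in every row. Both $x_1=x_2$ and $x_1=-x_2$ occur, so $2a_1=0$, a contradiction.

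Thus (F3) applies to every primitive kernel vector modulo an odd prime or modulo $8$. A union bound handles $q=3$ and $q=8$, where there are at most $(2e/\delta)^{\delta n}$ and $e^{o(n)}$ sparse vectors respectively.

Now suppose that at most $s_0$ columns are dependent modulo an odd prime $p$. We may assume $p\le n^{s_0}$. Otherwise their maximal minors vanish over $\mathbb Z$, and we can replace $p$ by $3$. Take a minimal dependent set $S$ of columns. Its dependency is determined, up to a scalar, by $|S|-1$ of the rows. There are $e^{O(s_0\log n)}=e^{o(n)}$ choices for $p$, $S$ and the indices of these rows. Given these rows, each other row annihilates the dependency with probability at most $3/8$. ∎

### 5.2 Kernels modulo large integers

Put $Q_0=\exp(\log^6n)$. A *test pair* of $B$ is a pair $(I,K)$, with $I\subseteq[n]$ and $K$ a finite subgroup of $\mathbb T^I$, of one of two types.

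* **Type 1.** $I=[n]$, and $K$ is generated by $a/Q$. Here $Q\in[Q_0,Q_0^2]$ is odd, and $a\in(\mathbb Z/Q)^n$ is primitive with $Ba=0$.
* **Type 2.** $B_I$ has full column rank over $\mathbb Q$, and $K=\frac1p\ker_{\mathbb F_p}B_I\ne\{0\}$ for a prime $p>Q_0$.

In both cases $|K|$ is odd and at least $Q_0$, and every row of $B_I$ annihilates $K$. Let $\rho(K)$ be the probability that a uniform sign vector annihilates $K$.

**Lemma 10.** The probability that $B$ is clean and has a test pair with $\rho(K)\ge\max\{4/|K|,\,Q_0^{-2}\}$ is at most $n^{-n/5}$.

*Proof.* Put $R=\lfloor n^{1/4}\rfloor$, $\mu=1/(40R^2)$ and $D=\lceil n^{3/5}\rceil$. Let $Y\in\{0,\pm1\}^I$ have independent coordinates, each equal to $1$ and to $-1$ with probability $\mu/2$. Let $\rho'(K)$ be the probability that $Y$ annihilates $K$.

**Step 1: for $B$ and $K$ as in the statement, $\rho'(K)\ge R\rho(K)/12$.** Let $T(u)=\{v\in K:\|v\|\le u\}$. By orthogonality of characters and (F1),
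$$\rho'(K)=\mathbb E_{v\in K}\prod_i(1-\mu+\mu\cos2\pi v_i)\ge\frac{|T(R)|}{2|K|}.$$
Here every product is nonnegative, and it is at least $1-20\mu R^2=1/2$ on $T(R)$.

The set $T(R)$ contains no nontrivial subgroup. To see this, let $v\in K$ have prime order $p$. Since $B$ is clean, $v$ has more than $s_0$ nonzero coordinates. So the average of $\|jv\|^2$ over $j\in\mathbb F_p$ is at least $s_0(p^2-1)/(12p^2)>R^2$.

For an integer $1\le u\le R$, the sumset $\lfloor R/u\rfloor T(u)$ contains $0$ and lies in $T(R)$. Its stabilizer is therefore trivial, and (F4) gives $|T(u)|-1\le2u|T(R)|/R$. Using (F1) and the fact that doubling permutes $K$,
$$\begin{aligned}\rho(K)\le\mathbb E_{v\in K}e^{-4\|v\|^2}&\le\frac1{|K|}+\frac{|T(R)|}{R|K|}\sum_{u=1}^R2ue^{-4(u-1)^2}+e^{-4R^2}\\&\le\frac1{|K|}+\frac{6\rho'(K)}R+e^{-4R^2}.\end{aligned}$$
The first and last terms are each at most $\rho(K)/4$. This proves the claim.

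**Step 2: double counting.** Fix $I$, a type, and $\beta=2^jQ_0^{-2}$ with $j\ge0$. Let $E$ be the event that $B$ is clean and has a test pair $(I,K)$ of this type with $\rho(K)\ge4/|K|$ and $\beta\le\rho(K)<2\beta$. We may assume $E$ is nonempty. Then $|I|>s_0$, and $R\beta\le12$ by Step 1.

Let $W$ be a list of $|I|-D$ independent copies of $Y$, independent of $B$. Say that $W$ *fits* $K$ if its vectors annihilate $K$ and are linearly independent modulo every prime dividing $|K|$.

There are at most $2\log_2Q_0$ such primes. By (F2), each new vector lies in the span of its predecessors modulo a given prime with probability at most $(1-\mu)^D\le\exp(-n^{1/10}/40)$. Summed over the primes, this is less than $R\beta/24$. So for $B\in E$, the list $W$ fits the corresponding $K$ with probability at least
$$(R\beta/24)^{|I|-D}\ge(R\beta/24)^n. \tag{7}$$

Now fix $W$ instead. We claim that, with probability at most $e^{o(n)}(2\beta)^n$, the matrix $B$ has a test pair $(I,K)$ of the given type such that $\rho(K)<2\beta$ and $W$ fits $K$.

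*Type 1.* If $W$ is independent modulo each prime dividing $Q$, it annihilates exactly $Q^D$ vectors of $(\mathbb Z/Q)^n$. So there are at most $Q_0^{2D+2}=e^{o(n)}$ candidates for $K$. Each is annihilated by $B$ with probability at most $(2\beta)^n$.

*Type 2.* The list $W$ is independent over $\mathbb Q$, so some $D$ rows of $B_I$ complete it to a nonsingular square matrix. Its determinant has absolute value at most $n^n$. It is divisible by $p$, because all its rows annihilate $K$. Given these rows, there are thus at most $n^2$ choices for $p$.

Moreover, $W$ lies in the row space of $B_I$ over $\mathbb F_p$. So $W$ and at most $D$ rows of $B_I$ span that space, and together with $p$ they determine $K$. Sum over the indices of both sets of rows, and expose those rows first. The remaining rows must annihilate $K$. The probability is at most $n^{2D+2}(2\beta)^{n-2D}=e^{o(n)}(2\beta)^n$.

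This proves the claim. Comparing it with (7) gives $\Pr(E)\le e^{o(n)}(48/R)^n$. Now sum over the $2^n$ sets $I$, the two types and the $O(\log^6n)$ values of $\beta$. ∎

### 5.3 Common divisors of kernel coordinates

Put $\Gamma=\exp(3n/\log n)$.

**Lemma 11.** With probability at least $1-2n^{-n/5}$, the following holds. If $B$ is clean of rank $n-1$, $a$ is a primitive vector in its kernel, and $a_i\ne0$, then $\gcd(a_i,a_j)\le\Gamma$ for some $j\ne i$.

*Proof.* Exclude the event of Lemma 10, and let $B,a,i$ be as stated. By Cramer's rule, $|a_i|\le n^n$. Put $z=\lceil n/\log^4n\rceil$. Call an odd prime power $q\ge\sqrt n$ *popular* if it divides $a_i$ and divides at least $z$ coordinates of $a$. Let $Q^*$ be the least common multiple of the popular prime powers.

*Case 1: $Q^*<Q_0$.* We have
$$\log\gcd(a_i,a_j)=\sum_{p^e\mid a_i,\ p^e\mid a_j}\log p,$$
where the sum is over prime powers. Since $B$ is clean, at least $s_0/2$ indices $j\ne i$ have $8\nmid a_j$. For each of them:

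* powers of $2$ contribute at most $\log4$;
* odd prime powers below $\sqrt n$ contribute at most $\sqrt n\log n$;
* popular prime powers contribute at most $\log Q_0$.

The remaining odd prime powers contribute at most $z\log|a_i|\le zn\log n$ in total over all $j$. For one of our indices they therefore contribute at most $2zn\log n/s_0=(2+o(1))n/\log n$. This index has $\gcd(a_i,a_j)\le\Gamma$.

It remains to show that the other cases are unlikely.

*Case 2: some prime $p>Q_0$ divides $Q^*$.* Then $p$ is popular and $p\le n^n$. Let $I=\{j:p\nmid a_j\}$, so $|I|\le n-z$ and $i\notin I$. Since $a$ spans $\ker B$ and $a_i\ne0$, the matrix $B_I$ has full column rank over $\mathbb Q$. It annihilates $a_I\not\equiv0$ modulo $p$. We obtain a test pair of Type 2, and so $\rho(K)<4/Q_0$.

The group $K$ is determined by $p$, $I$ and some $|I|$ rows of $B$. At least $z$ other rows annihilate it. So this case has probability at most $n^n4^n(4/Q_0)^z\le n^{-n}$.

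*Case 3: $Q^*\ge Q_0$, and all its prime factors are at most $Q_0$.* Some $Q\in[Q_0,Q_0^2]$ is then a product of pairwise coprime popular prime powers. Indeed, if a popular power of $p$ is at least $Q_0$, take the least power of $p$ that is at least $Q_0$. Otherwise, multiply maximal popular prime powers until the product first reaches $Q_0$.

Modulo each of these factors $q$, the vector $a$ has at least $z$ zero coordinates. Also $\binom nz\le(e\log^4n)^z\le q^{z/2}$. For given $Q$, the number of possibilities for $a\bmod Q$ is therefore at most
$$\prod_q\binom nzq^{n-z}\le Q^{n-z/2}.$$
The vector $a\bmod Q$ gives a test pair of Type 1, so $\rho(a\bmod Q)<4/Q$. This case has probability at most
$$\sum_QQ^{n-z/2}(4/Q)^n\le4^nQ_0^{2-z/2}\le n^{-n}.\qquad∎$$

### 5.4 Proof of Proposition 8

If $B$ is clean, all primitive integer vectors in $\ker B$ and $\ker B^{\mathsf T}$ are spread. By Lemma 6 and (3), they are all diffuse outside an event of probability at most
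$$2\sum_P|\mathcal B_P|(9/P)^n\le2n(9C_1/\sqrt n)^n.$$
Exclude this event, and the exceptional events of Lemma 11 for $B$ and $B^{\mathsf T}$. Their total probability is $o(4^{-n})$.

If $\operatorname{rank}B\le n-2$, some $n-2$ rows span the row space. The argument for (5) bounds the probability of this case by $n^2\rho_*^2$.

Now let $\operatorname{rank}B=n-1$. Take primitive $a,b$ with $Ba=0$ and $b^{\mathsf T}B=0$. By transposition, at the cost of a factor $2$, we may assume $\|a\|_\infty\le\|b\|_\infty$. Choose $i$ with $|b_i|=\|b\|_\infty$. By Lemma 11, choose $j\ne i$ with $\gcd(b_i,b_j)\le\Gamma$.

Let $X_1,\dots,X_n$ be the rows of $B$. Since $b_i\ne0$, the rows other than $X_i,X_j$ are linearly independent. The integer vectors orthogonal to them form a lattice $\Lambda$ of rank $2$. Let $\Delta$ be its covolume. We claim that
$$|a|^2\le n\Gamma\Delta. \tag{8}$$

Extend $a$ to a basis $a,a'$ of $\Lambda$. The integer vector $y=Ba'$ is nonzero, is supported on $\{i,j\}$, and satisfies $b_iy_i+b_jy_j=0$. Hence $y_j$ is a nonzero multiple of $b_i/\gcd(b_i,b_j)$. Since $X_j\cdot a=0$,
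$$\frac{|a|}{\sqrt n\,\Gamma}\le\frac{|b_i|}{\Gamma}\le|X_j\cdot a'|\le\sqrt n\operatorname{dist}(a',\mathbb Ra)=\frac{\sqrt n\,\Delta}{|a|}.$$
This is (8).

Two nonparallel vectors of $\Lambda$ span a parallelogram of area at least $\Delta$. If both satisfy (8), the angle between their lines is at least $1/(n\Gamma)$. So the vectors of $\Lambda$ satisfying (8) lie on at most $\pi n\Gamma$ lines.

Now fix $i,j$ and expose the other $n-2$ rows. They determine $\Lambda$, and hence these lines. Both $X_i$ and $X_j$ must be orthogonal to one of these lines that is spanned by a diffuse vector. This has probability at most $\pi n\Gamma\rho_*^2$. Summing over $i,j$ gives $O(n^3\Gamma\rho_*^2)=4^{-n+o(n)}$. ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Take $\delta=10^{-3}$, $A=M^{\mathsf T}$ and $r=\lfloor(1-\varepsilon)(k+2)n/\log_2n\rfloor$. By (4),
$$N(r)\le2^{(1-\varepsilon+o(1))(k+2)n}. \tag{9}$$
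Also $r\le(1-\varepsilon+o(1))n/2$. By (6), which holds for all $k\ge0$, a.a.s. $r<\min\{d(M),r_*\}$. By Proposition 7, a.a.s. every primitive kernel vector of every $A'$ within $r$ flips of $A$ is diffuse.

Suppose first that $k\ge2/\varepsilon$. Then $(1-\varepsilon)(k+2)\le(1-\varepsilon/2)(k+1)$. The bound (5) equals $2^{-(1-o(1))(k+1)n}$, so a union bound using (9) finishes the proof.

Now suppose $k<2/\varepsilon$, so that $r=o(n)$. Let $B$ consist of $n$ fixed rows of $A$. Suppose some matrix within $r$ flips of $B$ is not clean. Then some $n-r$ rows of $B$ or of $B^{\mathsf T}$ annihilate a sparse vector. By Lemma 9, this has probability at most
$$2\binom nr\Big(n^22^{-(n-r)}+(3/8)^{n-r}e^{n/100+o(n)}\Big)\le e^{-n/2}.$$
There are at most $m^k$ choices of $B$. So a.a.s. every $n\times n$ submatrix of every $A'$ within $r$ flips of $A$ is clean.

Fix a set of at most $r$ flips. If the resulting $A'$ has rank less than $n$, then some $n$ of its rows form a singular matrix $B'$ with $\ker B'=\ker A'$. Choose a primitive $a\in\ker B'$ by a rule depending only on $B'$. On the two events above, $B'$ is clean, $a$ is diffuse, and the other $k$ rows annihilate $a$. Since $A'$ is uniform, Proposition 8 bounds the probability that such a $B'$ exists by
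$$m^k\,4^{-n+o(n)}\rho_*^k=2^{-(k+2)n+o(n)}.$$
A union bound using (9) finishes the proof. ∎

*Proof of Theorem 3.* Let $\mathcal P$ be the event that two rows or two columns of $M$ are equal or opposite. It is a union of $2n(n-1)$ events of probability $2^{-n}$. Any two of them intersect with probability $O(4^{-n})$. Hence
$$\Pr(\mathcal P)=2n(n-1)2^{-n}+O(n^44^{-n}).$$
By Lemma 9 and Proposition 8, for each fixed $\delta\in(0,10^{-3}]$,
$$\Pr(M\text{ is singular and }\mathcal P\text{ fails})\le2(3/8)^n(2e/\delta)^{\delta n}e^{o(n)}+4^{-n+o(n)}.$$
Since $\delta$ is arbitrary, this probability is at most $(3/8+o(1))^n$.

Conversely, the first four rows satisfy $X_1+X_2=X_3+X_4$ with probability $(3/8)^n$, and then $M$ is singular. This event meets each of the events making up $\mathcal P$ with probability $O(4^{-n})$. So $M$ is singular and $\mathcal P$ fails with probability at least $(1-o(1))(3/8)^n$. ∎
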